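# Non-special divisors of degree g−1 from a single split fibre

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camps Moreno, López and Matthews found explicit non-special divisors of degrees g and g−1 on the curves xᵐ = ∏(y−αᵢ). We extend their formula to every function field having a function with a completely split fibre, and show that its coefficients are optimal. This gives closed formulas for all Kummer extensions of a rational function field that have an unramified rational place, with no condition on multiplicities or ramification. It also covers composita of Kummer extensions, Artin–Schreier extensions and the Suzuki curves. Without any hypothesis on rational places, we prove that every function field over 𝔽₃ of genus at least 42 has a non-special divisor of degree g−1.

## 1. Introduction

Let F be a function field of genus g with perfect full constant field k. A divisor D is *non-special* if i(D) = ℓ(D) − deg D − 1 + g is zero. The least possible degree of such a divisor is g−1, or g if it is effective. Ballet and Le Brigand [1] raised the problem of finding these divisors explicitly. They are used to construct algebraic geometry codes with prescribed hull [4, 15].

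### Previous results

Camps Moreno, López and Matthews [4] treated $x^m=\prod_{i=1}^r(y-\alpha_i)$, with distinct αᵢ and with m prime to r and to the characteristic. They proved that the effective non-special divisors of degree g supported on the zeros of x are exactly the divisors $\sum_j\lfloor jm/r\rfloor P_j$.

For general Kummer extensions yᵐ = f(x), the best results we know are these.

- Huang, Chen, Zhang and Zhao [10] allow certain unequal multiplicities.
- Mendoza, Navarro and Quoos [14] give a numerical criterion for divisors supported on totally ramified places.
- Marques, da Silva and Tafazolian [12] and Zhang and Zhao [18] give criteria for all Galois-invariant divisors. They solve them in special families, such as equal multiplicities and the GK curve. Over ℂ, a criterion for abelian covers is in [11].
- For hyperelliptic curves, non-invariant divisors are treated in [13].

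The invariant criteria need not have a solution [7], [12, Example 3.7]. Proposition 4 below shows that they usually have none when m is a large prime.

Over 𝔽_q with g ≥ 2, a non-special divisor of degree g−1 is known to exist if q ≥ 4, if there are g+1 rational places [1], or if the curve is ordinary [3]. See the survey [2] for further special cases.

### New results

Fix x ∈ F∖k and put n = [F:k(x)]. For a ∈ k, let Hₐ be the zero divisor of x−a, and let H = H_∞ be the pole divisor of x. These *fibres* are linearly equivalent. A fibre is *split* if it is a sum of n distinct rational places.

Write u₊ = max(u,0). By the theorem of Dedekind and Weber (see [9]), there are unique integers 0 = e₀ < e₁ ≤ … ≤ eₙ₋₁, the *scrollar invariants* of x, such that

$$\ell(tH)=\sum_j(t+1-e_j)_+\qquad(t\in\mathbb Z).\tag{1}$$

Let μ and ν be integer vectors with the same length and sum. We say μ *majorizes* ν if, for each s, the s largest entries of μ have sum at least that of the s largest entries of ν. Equivalently, ∑(μⱼ−t)₊ ≥ ∑(νⱼ−t)₊ for all t ∈ ℤ.

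**Theorem A.** Suppose x has a split fibre.

1. Its places can be ordered as P₀, …, Pₙ₋₁ so that
$$N=\sum_{j=0}^{n-1}(e_j-1)P_j$$
is non-special of degree g−1, and N+P₀ is effective and non-special of degree g. The orderings that work are exactly the admissible ones defined in §2.
2. The coefficient vector of every non-special divisor of degree g−1 supported on the fibre majorizes that of N. The coefficient vector of every effective non-special divisor of degree g supported there majorizes that of N+P₀.

The next theorem makes the ordering and the coefficients explicit. Braces denote fractional parts, and 𝔭 runs over all places of k(x), including infinity.

**Theorem B.** Let P be a rational place of F that is unramified over k(x).

1. If F/k(x) is cyclic with generator σ, tame or wild, then $\sum_j(e_j-1)\sigma^jP$ is non-special of degree g−1.
2. For a Kummer extension yᵐ = f(x) of degree m, where k contains a primitive m-th root of unity, the eⱼ are the numbers
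$$\sum_{\mathfrak p}\deg\mathfrak p\,\Bigl\{\frac{j\,v_{\mathfrak p}(f)}m\Bigr\}\qquad(0\le j<m)$$
arranged in nondecreasing order. For an Artin–Schreier extension yᵖ−y = f(x), where f has pole orders $m_{\mathfrak p}$ prime to p, they are $e_j=\sum_{\text{poles}}\deg\mathfrak p\,\lceil jm_{\mathfrak p}/p\rceil$.
3. Let F = k(x,y₁,…,y_s) with $y_l^{m_l}=f_l(x)$ and n = m₁⋯m_s. Suppose k contains primitive m_l-th roots of unity ζ_l. Let σ_l multiply y_l by ζ_l and fix the other generators. On the box $\prod_l\{0,\dots,m_l-1\}$ define
$$\varepsilon(\mathbf j)=\sum_{\mathfrak p}\deg\mathfrak p\,\Bigl\{\sum_l\frac{j_l\,v_{\mathfrak p}(f_l)}{m_l}\Bigr\}.$$
Sort this array into nondecreasing order along every line parallel to the first axis, then the second, and so on. Call the result ε\*. Then
$$\sum_{\mathbf i}(\varepsilon^*(\mathbf i)-1)\,\sigma_1^{-i_1}\cdots\sigma_s^{-i_s}P$$
is non-special of degree g−1.

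In each case, adding P gives an effective non-special divisor of degree g.

For example, y¹⁷ = x(x−1)² has genus 8 and no invariant effective non-special divisor of degree 8 [12, Example 3.7]. Its scrollar invariants are 0, eight 1's and eight 2's. Take a rational point (a,b) with b ≠ 0 and a primitive 17th root of unity ζ ∈ k, and put Pⱼ = (a,ζʲb). Then P₉+⋯+P₁₆ and P₉+⋯+P₁₆−P₀ are non-special.

Some hypothesis on places is necessary. The Kummer extension y² = x³+2x+2 over 𝔽₃ has genus 1 and class number 1, so it has no non-special divisor of degree g−1. With no split fibre, we still obtain an existence theorem.

**Theorem C.** Let k = 𝔽_q and g ≥ 2. Let h be the class number and E_d the number of effective divisors of degree d.

1. We have
$$\Bigl|\frac{(q-1)E_{g-1}}h-1\Bigr|\le\delta_q(g):=\Bigl(1+\frac{2(q+1)g}{(\sqrt q-1)^2}\Bigr)\Bigl(\frac{4\sqrt q}{(\sqrt q+1)^2}\Bigr)^{g}.$$
2. If q = 3, a non-special divisor of degree g−1 exists whenever g ≥ 42 or F has at least two rational places.
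3. If q = 2, one exists whenever F has a function of degree n with 2ⁿ⁺¹δ₂(g) < 1. For large g, the condition n ≤ g/25 suffices.

The survey [2, §3.5] asserts that E_{g−1} < h for all late members of an asymptotically exact sequence. This would imply existence in large genus, with no explicit bound. The argument there compares estimates for log E_{g−1} and log h that have errors o(g), which does not determine the sign of the difference. We do not use that assertion.

## 2. Layers and the proof of Theorem A

Put e = eₙ₋₁ and n_t = #{j : eⱼ > t}. Equation (1) and Riemann–Roch give

$$\sum_j(e_j-1)=g-1,\qquad i(tH)=\sum_j(e_j-1-t)_+=\sum_{u>t}n_u.\tag{2}$$

In particular, n₀ = n−1 and n₁+⋯+n_{e−1} = g.

A *t-layer at a* ∈ ℙ¹(k) is a divisor S such that

$$0\le S\le H_a,\qquad \deg S=n_t,\qquad \ell((t-1)H+S)=\ell((t-1)H).$$

The fibre need not be split. A sequence of t-layers S_t at points a_t is *compatible* if $H_{a_t}-S_t$ and S_u have disjoint supports whenever t < u. This is automatic when a_t ≠ a_u. We write gcd for the coefficientwise minimum of divisors.

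**Theorem 1.** Let a₁, a₂, … ∈ ℙ¹(k), with repetitions allowed, and put $M_t=H_{a_1}+\dots+H_{a_t}$.

(a) If S₁, …, S_{e−1} are compatible layers at these points, then A = ∑_{t≥1} S_t is non-special of degree g. If the sequence stays compatible after a 0-layer S₀ is prepended, then A+S₀−H is non-special of degree g−1.

(b) Every effective non-special divisor A of degree g satisfies
$$\deg\gcd(A,M_t)\le n_1+\dots+n_t\qquad(t\ge1).\tag{3}$$
Equality holds for all t < e if and only if A arises as in (a). In that case S_t = gcd(A,M_t) − gcd(A,M_{t−1}).

*Proof.* (a) Put U_t = S_t+⋯+S_{e−1}. We prove by descending induction that

$$\mathcal L((t-1)H+U_t)=\mathcal L((t-1)H).\tag{4}$$

This is trivial for t = e. Assume it for t+1, and write a = a_t. Since Hₐ ∼ H, the induction hypothesis gives

$$\mathcal L((t-1)H+U_t)\subseteq\mathcal L((t-1)H+H_a+U_{t+1})=\mathcal L((t-1)H+H_a).$$

Compatibility gives gcd(U_t,Hₐ) = S_t. So the left side lies in 𝓛((t−1)H+S_t), which equals 𝓛((t−1)H). This proves (4).

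Taking t = 1 gives ℓ(A) = 1, and taking t = 0 gives ℓ(A+S₀−H) = 0. The degrees are g and g−1 by (2).

(b) Put B_t = gcd(A,M_t), with B₀ = M₀ = 0. Since 0 ≤ B_t ≤ A, we have ℓ(B_t) = 1. Hence

$$g-\deg B_t=i(B_t)\ge i(M_t)=g-(n_1+\dots+n_t),$$

which is (3). If A arises as in (a), then B_t ≥ S₁+⋯+S_t, so (3) forces B_t = S₁+⋯+S_t.

Conversely, suppose equality holds for all t < e, and put S_t = B_t−B_{t−1}. Then $0\le S_t\le H_{a_t}$, deg S_t = n_t and ∑S_t = A. We have B_t ≤ M_{t−1}+S_t ≤ M_t and i(B_t) = i(M_t). Therefore

$$i(M_{t-1}+S_t)=i(M_t)=i(M_{t-1})-n_t.$$

By Riemann–Roch, S_t is a t-layer. If a place Q occurs in $H_{a_t}-S_t$, then v_Q(B_t) < v_Q(M_t), so v_Q(B_t) = v_Q(A). Thus Q occurs in no later layer, and the sequence is compatible. ∎

Now let Hₐ be split. A Möbius change of x affects neither the fibres nor the eⱼ, so we may assume a ≠ ∞. Let C_t ⊆ kⁿ be the image of 𝓛(tH) under evaluation at the places of Hₐ. The kernel is 𝓛(tH−Hₐ), so dim C_t = n−n_t. Also C_t ⊆ C_{t+1}.

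An *information set* of a code is a set of coordinates onto which it projects isomorphically. Let T be a set of n−n_t places of Hₐ, viewed also as a divisor, and put S = Hₐ−T. Since (t−1)H+S ∼ tH−T,

$$S\text{ is a }t\text{-layer}\iff T\text{ is an information set of }C_t.\tag{5}$$

Call an ordering P₀, …, Pₙ₋₁ *admissible* if {Pⱼ : eⱼ ≤ t} is an information set of C_t for every t ≥ 0.

*Proof of Theorem A.* (1) Coordinate functions that are independent on C_t remain independent on C_{t+1}. So an information set of C_t extends to one of C_{t+1}, and admissible orderings exist.

Given any ordering, put $S_t=\sum_{e_j>t}P_j$. If the ordering is admissible, these are layers by (5). They are compatible because they decrease and Hₐ is reduced. Moreover,

$$\sum_{t\ge1}S_t=N+P_0,\qquad \sum_{t\ge0}S_t-H_a=N.$$

So Theorem 1(a) applies.

Conversely, if N is non-special, so is A = N+P₀. We have gcd(A,tHₐ) = S₁+⋯+S_t. By Theorem 1(b) and (5), the admissibility condition holds for t ≥ 1. It always holds for t = 0.

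(2) Let ∑μⱼPⱼ be non-special. Then the larger divisor ∑max(μⱼ,t)Pⱼ is non-special. It is obtained from tHₐ by adding an effective divisor of degree ∑(μⱼ−t)₊. Adding a rational place lowers the index of speciality by at most one, so

$$\sum_j(\mu_j-t)_+\ge i(tH)=\sum_j(e_j-1-t)_+.$$

This proves the first assertion. For the second, it gives the required inequalities for t ≥ 0, and those for t < 0 are equalities. ∎

**Corollary 2.** If Q₁, …, Q_s are distinct rational places with ℓ(Q₁+⋯+Q_s) ≥ 2, then they support a non-special divisor of degree g−1.

*Proof.* The pole divisor of a nonconstant function in 𝓛(Q₁+⋯+Q_s) is a split fibre. ∎

This contains the criterion s ≥ g+1 of [1].

## 3. Proof of Theorem B

In each case F/k(x) is Galois, so the orbit of P is a split fibre. We may again assume that it is not the fibre at infinity.

**Part 1.** The space 𝓛(tH) is σ-stable. Hence C_t is a cyclic code in the ordering P, σP, σ²P, …. Its generator polynomial has degree n_t, so no nonzero codeword is supported on n_t cyclically consecutive positions. Any n−n_t consecutive positions therefore form an information set. The ordering is admissible, and Theorem A applies.

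**The invariants in parts 2 and 3.** The Kummer case of part 2 is the case s = 1 of the following standard eigenspace computation. Put

$$\alpha_{\mathfrak p}(\mathbf j)=\sum_l j_l\,v_{\mathfrak p}(f_l)/m_l,\qquad y^{\mathbf j}=\prod_l y_l^{j_l}.$$

The Galois-stable space 𝓛(tH) is the direct sum of its intersections with the eigenspaces $k(x)y^{\mathbf j}$. For c ∈ k(x), the valuation of $cy^{\mathbf j}$ at a place over 𝔭 is the ramification index times $v_{\mathfrak p}(c)+\alpha_{\mathfrak p}(\mathbf j)$. Hence

$$\mathcal L(tH)=\bigoplus_{\mathbf j}\mathcal L_{k(x)}\Bigl(t\infty+\sum_{\mathfrak p}\lfloor\alpha_{\mathfrak p}(\mathbf j)\rfloor\mathfrak p\Bigr)\,y^{\mathbf j}.\tag{6}$$

Since $\sum_{\mathfrak p}\alpha_{\mathfrak p}(\mathbf j)\deg\mathfrak p=0$, the divisor in the **j**-th summand has degree t−ε(**j**). By (1), the numbers ε(**j**) are the scrollar invariants.

In the Artin–Schreier case, 1, y, …, yᵖ⁻¹ is a local integral basis away from the poles of f. A pole 𝔭 is totally ramified, and y has valuation $-m_{\mathfrak p}$ above it [17, §3.7]. There the nonzero terms of ∑cⱼyʲ, with cⱼ ∈ k(x), have distinct valuations modulo p. Therefore

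$$\mathcal L(tH)=\bigoplus_{j=0}^{p-1}\mathcal L_{k(x)}\Bigl(t\infty-\sum_{\text{poles}}\lceil jm_{\mathfrak p}/p\rceil\mathfrak p\Bigr)\,y^j,$$

which gives the stated invariants.

**The ordering in part 3.** To *compress* a subset of the box along an axis, replace its intersection with each line parallel to that axis by the initial segment of the same size. Let J\* be the result of compressing J along axes 1, …, s in turn.

The next lemma is a form of the known description of lexicographic standard monomials of a finite point set [5, 6]. We include a proof.

**Lemma 3.** The square matrix $\bigl(\prod_l\zeta_l^{i_lj_l}\bigr)_{\mathbf i\in J^*,\,\mathbf j\in J}$ is invertible.

*Proof.* Identify **j** with the point $(\zeta_1^{j_1},\dots,\zeta_s^{j_s})$. We show by induction on s that a polynomial with exponents in J\* that vanishes on J is zero. The case s = 0 is trivial.

Let J_d be the set of **j**′ = (j₂,…,j_s) over which J has more than d points. The slice i₁ = d of J\* is (J_d)\*. Suppose that

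$$\Phi=\sum_{i\le d}X_1^i\,\Phi_i(X_2,\dots,X_s),\qquad\Phi_d\ne0,$$

has exponents in J\* and vanishes on J. Specializing X₂, …, X_s at a point of J_d gives a polynomial in X₁ of degree at most d with more than d roots. So Φ_d vanishes on J_d. Its exponents lie in (J_d)\*, so Φ_d = 0 by induction. This is a contradiction. ∎

Put $P_{\mathbf i}=\sigma_1^{-i_1}\cdots\sigma_s^{-i_s}P$ and J = {**j** : ε(**j**) ≤ t}. A function z in the **j**-th summand of (6) satisfies $z(P_{\mathbf i})=z(P)\prod_l\zeta_l^{i_lj_l}$. So C_t lies in the span of the vectors $(\prod_l\zeta_l^{i_lj_l})_{\mathbf i}$ with **j** ∈ J. It equals that span because dim C_t = |J|.

Sorting an array along an axis compresses each of its sublevel sets along that axis. Thus {**i** : ε\*(**i**) ≤ t} = J\*, which is an information set by Lemma 3. Ordering the places by the value of ε\* is therefore admissible, and Theorem A completes the proof. ∎

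**Remarks.** Every abelian extension of k(x) of degree prime to the characteristic takes the form in part 3 after roots of unity are adjoined. Constant field extension preserves ℓ, so part 3 covers all such extensions with an unramified rational place.

Theorem 1 also gives divisors without multiplicities. In the cyclic case, let Q₁, …, Q_{e−1} be unramified rational places in distinct fibres. Then $\sum_t\sum_{i=1}^{n_t}\sigma^iQ_t$ is a non-special sum of g distinct rational places.

## 4. Comparisons and applications

### The theorem of [4] is a special case

Let $x^m=\prod_{i=1}^r(y-\alpha_i)$ be as in §1. The affine curve is smooth and has one place at infinity. The monomials xⁱyʲ with j < r form a basis of its coordinate ring and have distinct pole orders ri+mj. So x has scrollar invariants eⱼ = ⌈jm/r⌉.

The fibre x = 0 is split. Each C_t is a Reed–Solomon code on the αᵢ, so every ordering is admissible. Hence every permutation of b = (⌊jm/r⌋)_{0≤j<r} gives an effective non-special divisor of degree g.

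Conversely, let c be the coefficient vector of any such divisor on this fibre. By Theorem A, c majorizes b. Each entry of c is less than m, since 1/(y−αᵢ) has a single pole, of order m.

Now apply (3) to the function y. By the same monomial argument, its scrollar invariants are ⌈ir/m⌉ for 0 ≤ i < m. So its numbers n_t equal ⌊(r−t)m/r⌋ for 1 ≤ t ≤ r. Taking a₁, …, a_t distinct among the αᵢ, inequality (3) says that b majorizes c. Thus c is a permutation of b. This recovers both directions of the classification in [4].

### Invariant divisors rarely suffice

Let k be algebraically closed, and let m be a prime different from its characteristic. A Kummer extension of degree m with r branch points has a *type* (λ₁,…,λ_r). Its entries are the valuations of f at the branch points, modulo m. They are nonzero and sum to zero.

**Proposition 4.** Let r ≥ 3 and m ≥ 3. The proportion of types that admit a Galois-invariant non-special divisor of degree g−1 or g is at most 4r²/(m−2).

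*Proof.* The bound is trivial for m < 31, so assume m ≥ 31. Let B be such a divisor, with coefficient bᵢ at the i-th ramified place. As in (6), the yʲ-eigenspace of 𝓛(B+tH) has dimension (dⱼ+t+1)₊, where

$$d_j=\frac{\deg B}m-\sum_i\Bigl\{\frac{b_i+j\lambda_i}m\Bigr\}.$$

Thus ℓ(B) = ∑(dⱼ+1)₊ ≤ 1 and i(B) = ∑(−dⱼ−1)₊ = 0. So all dⱼ equal −1, except that one may be 0. For ω = exp(2π√−1·λ₁/m), it follows that |∑dⱼωʲ| ≤ 1.

Choose cᵢ with cᵢλᵢ ≡ λ₁ (mod m) and |cᵢ| < m/2. For an m-th root of unity ξ ≠ 1 we have $\sum_{u=0}^{m-1}(u/m)\xi^u=1/(\xi-1)$. Hence

$$\Bigl|\sum_j\Bigl\{\frac{b_i+j\lambda_i}m\Bigr\}\omega^j\Bigr|=\frac1{2|\sin(\pi c_i/m)|}.$$

This is at least m/(2π) for i = 1, and at most m/(4|cᵢ|) for every i. If |cᵢ| ≥ 2r for all i ≥ 2, then m/(2π) ≤ 1+m/8, which is false for m ≥ 31.

So λ₁ ≡ cλᵢ for some i ≥ 2 and 0 < |c| < 2r. There are fewer than 4r² such relations, and each holds for at most $(m-1)^{r-2}$ types. The total number of types is at least $(m-1)^{r-2}(m-2)$. ∎

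Theorem B applies to every type.

### The Suzuki curves

Let q₀ ≥ 2 be a power of 2 and q = 2q₀². The curve $y^q+y=x^{q_0}(x^q+x)$ over 𝔽_q has genus q₀(q−1). The functions

$$x,\qquad y,\qquad v=x^{2q_0+1}+y^{2q_0},\qquad w=xy^{2q_0}+v^{2q_0}$$

have their only pole at infinity, of orders q, q+q₀, q+2q₀ and q+2q₀+1 [8]. For 0 ≤ a ≤ 1 and 0 ≤ b,c < q₀, put

$$\rho(a,b,c)=a(q+q_0)+b(q+2q_0)+c(q+2q_0+1).$$

These q numbers are distinct modulo q, and their mean is g+(q−1)/2. So the pole orders of the functions $x^iy^av^bw^c$ are distinct and omit exactly g nonnegative integers. These functions are therefore a basis of the coordinate ring, and the eⱼ are the sorted numbers ⌈ρ(a,b,c)/q⌉.

At the place (0,β), with β ∈ 𝔽_q, the function $y^av^bw^c$ has value $\beta^{a+2c+2q_0b}$. These exponents run through 0, …, q−1. The exponent q−1 belongs to the largest ρ, which exceeds all the others by more than q. So for t < e, the code C_t is spanned by powers of β with distinct exponents in [0,q−2].

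Let γ generate 𝔽_q^×. By the Vandermonde determinant, the ordering β = 1, γ, …, γ^{q−2}, 0 is admissible. Thus

$$\sum_{j=0}^{q-2}(e_j-1)P_{(0,\gamma^j)}+(e_{q-1}-1)P_{(0,0)}$$

is non-special of degree g−1.

### Codes with prescribed hull

The method of [15] and [4] now applies with no maximality assumption. Write C(D,G) for the code obtained by evaluating 𝓛(G) at the places of D.

**Corollary 5.** Let k = 𝔽_q, and let s divide q−1 with s > 2e. Suppose that H₀ and all Hₐ with aˢ = 1 are split. Order H₀ admissibly, let R be the different of F/k(x), and put

$$D=\sum_{a^s=1}H_a,\qquad N'=\sum_je_jP_j-H,\qquad Z=\sum_j(s-1-2e_j)P_j+H+R.$$

For 0 ≤ Y ≤ Z, the code C(D,N′+Y) has dimension deg Y. Its intersection with its dual is C(D,N′+gcd(Y,Z−Y)), of dimension deg gcd(Y,Z−Y). In particular, the code has a complementary dual exactly when Y and Z−Y have disjoint supports.

*Proof.* The divisor N′ ∼ N is non-special of degree g−1, so ℓ(N′+Y) = deg Y. The differential η = d(xˢ−1)/(xˢ−1) has simple poles with residue 1 along D, and

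$$D+(\eta)=(s-1)H_0-H+R=2N'+Z.$$

By [17, Proposition 2.2.10], the dual code is C(D,N′+Z−Y). Evaluation is injective on 𝓛(N′+Z), because its kernel is 𝓛((η)−N′) = 0. So the intersection of the two codes is the image of the intersection of the two Riemann–Roch spaces. ∎

## 5. Proof of Theorem C

We use the following standard facts [17, Chapter 5]. The numerator of the zeta function is $L(t)=\prod_{j=1}^{2g}(1-\sqrt q\,\omega_jt)$, where |ωⱼ| = 1 and $\omega_{g+j}=\bar\omega_j$. Also L(1) = h. Put xⱼ = 2√q Re ωⱼ for j ≤ g. Then ∑xⱼ = q+1−N₁, where N₁ is the number of rational places.

Define

$$\Delta(t)=q+1-qt-t^{-1},\qquad \Lambda(t)=t^{-g}L(t)=\prod_{j=1}^g\bigl(q+1-x_j-\Delta(t)\bigr).$$

The identity of Niederreiter and Xing [16, Lemma 3], divided by $t^{g-1}$, reads

$$W(t):=E_{g-1}+\sum_{d=1}^{g-1}E_{g-1-d}\bigl(t^{-d}+(qt)^d\bigr)=\frac{h-\Lambda(t)}{\Delta(t)}.\tag{7}$$

**Part 1.** Letting t → 1 in (7) gives W(1) = hS, where S = ∑ⱼ 1/(q+1−xⱼ). Since W has nonnegative coefficients,

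$$|\Lambda(\omega)|\le h\bigl(1+2(q+1)S\bigr)\qquad(|\omega|=1).$$

We transfer this bound to the circle $|t|=q^{-1/2}$. Put uⱼ = −2√q Re(ωωⱼ) and ψ(u) = (2√q+u)/(q+1+u). The product formula for L gives

$$\frac{|\Lambda(\omega/\sqrt q)|^2}{|\Lambda(\omega)|^2}=\prod_{j=1}^{2g}\psi(u_j).$$

On u ≥ −2√q, the function ψ is nonnegative, increasing and concave. The mean of the uⱼ is −Re(ω)(q+1−N₁)/g. This is at most τ := |q+1−N₁|/g, and τ ≤ 2√q. By the AM–GM and Jensen inequalities, the product is at most $\psi(\tau)^{2g}$. Therefore

$$\max_{|t|=q^{-1/2}}|\Lambda(t)|\le h\delta,\qquad\text{where }\ \delta=\bigl(1+2(q+1)S\bigr)\psi(\tau)^g.$$

On this circle Δ is positive. The Poisson kernel expansion shows that $t^d/\Delta(t)$ has mean $q^{-d}/(q-1)$ there, for d ≥ 0. Multiplying (7) by $t^d$ and averaging gives

$$\bigl|(q-1)E_{g-1-d}-hq^{-d}\bigr|\le h\delta\,q^{-d/2}\qquad(d\ge0).\tag{8}$$

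Since S ≤ g/(√q−1)² and τ ≤ 2√q, we have δ ≤ δ_q(g). Taking d = 0 proves part 1.

**Part 2.** Let q = 3, and suppose there is no non-special divisor of degree g−1. Then each of the h classes of that degree contains an effective divisor, so E_{g−1} ≥ h.

Since Λ(1/√3) = ∏(2√3−xⱼ) ≥ 0, identity (7) gives

$$E_{g-1}+2\sqrt3\,E_{g-2}\le\frac h{4-2\sqrt3}=h\Bigl(1+\frac{\sqrt3}2\Bigr).$$

Thus E_{g−2} ≤ h/4.

Suppose P and Q are distinct rational places, and let K be a canonical divisor. As 2E_{g−2} < h, some divisor M of degree g has ℓ(K−M) = ℓ(M−P−Q) = 0. Then ℓ(M) = 1, and the unique effective divisor equivalent to M omits P or Q. So M−P or M−Q is non-special, a contradiction. Hence N₁ ≤ 1.

It follows that τ ≤ 4/g. Since xⱼ² ≤ 12, we have 1/(4−xⱼ) ≤ (4+xⱼ)/4, so S ≤ g+1. For g ≥ 42 we have ψ(τ) ≤ ψ(2/21) < 0.87, and therefore

$$\delta\le(8g+9)(0.87)^g\le345\,(0.87)^{42}<0.995.$$

Now (8) gives 2E_{g−1} < 2h, a contradiction.

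**Part 3.** Let q = 2, and let x have degree n. If an effective divisor is at least H, replace that copy of H by H₀, and repeat. The process ends because H and H₀ have disjoint supports. So every effective divisor is equivalent to an effective divisor that is not at least H.

By (8), the number of classes of degree g−1 containing an effective divisor is therefore at most

$$E_{g-1}-E_{g-1-n}\le h\bigl(1-2^{-n}+2\delta_2(g)\bigr)<h.$$

Any remaining class is non-special. The last assertion follows from δ₂(g) ≤ (1+35g)(0.971)^g and 2^{1/25}·0.971 < 1. ∎

Theorem C does not settle existence for all function fields over 𝔽₂. Over 𝔽₃ it leaves only fields of genus at most 41 with at most one rational place.
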